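\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}

\title[Zeros of the Taylor polynomials of $\xi$]{Sharp counts for the zeros of the Taylor polynomials of the Riemann xi function in the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jenkins and McLaughlin proved a Riemann--von Mangoldt formula, with error $O(\log\log n)$, for the zeros in the critical strip of the Taylor polynomial of $\xi$ of degree $2n-2$. We give a formula that is exact up to rounding, and we find the true size of their error term. It is bounded in mean square, and it reaches $\pm\frac1\pi\log\log\log n+O(1)$ infinitely often. By the recently announced zero-free half-plane for $\zeta$, it is never larger. We then count the spurious zeros in the upper half of the strip, whose number they expected to grow. It has order $\log n$ for every large $n$. Unconditionally it obeys a central limit theorem about $\frac{\cosh1}{2\pi}\log\frac n{\log n}$, and under the Lindel\"of hypothesis it is asymptotic to this quantity. We also bound the convergence of the true zeros uniformly in their height, and deduce that more than $67.25\%$ of the zeros in the strip are simple and on the critical line.
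\end{abstract}

\maketitle

\section{Introduction}

The entire function
\[
\xi(s)=\tfrac12 s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)=\xi(1-s)
\]
vanishes exactly at the nontrivial zeros of $\zeta$. The number $N(T)$ of these zeros with ordinate in $(0,T]$ is given by the Riemann--von Mangoldt formula
\begin{equation}\label{RvM}
N(T)=M(T)+\tfrac78+S(T)+O(1/T),\qquad M(T)=\frac T{2\pi}\log\frac T{2\pi e},
\end{equation}
where $S(T)=\frac1\pi\arg\zeta(\frac12+iT)$. Our subject is the corresponding count for the Taylor polynomials of $\xi$ at $s=1/2$.

The theory begins with Szeg\H{o} \cite{Sz}, who found the curve on which the rescaled zeros of the partial sums of $e^z$ accumulate. Exponential sums and exponential integrals are treated in \cite{BM,Va}. In \cite{KKMM}, uniform asymptotics for the partial sums of $e^z$ are derived from a Cauchy integral. When the function has zeros of its own, its Taylor polynomials have zeros of two kinds: Hurwitz zeros, which follow those of the function, and spurious zeros, which lie along the Szeg\H{o} curve.

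Jenkins and McLaughlin \cite{JM} carried the method of \cite{KKMM} over to $\xi$. They proved an analogue of \eqref{RvM} with error $O(\log\log n)$, and they showed that each fixed zero of $\xi$ is approximated at a super-exponential rate. They also suggested that the critical strip contains a growing number of spurious zeros. We know of no later improvement of these results.

\subsection{Taylor polynomials of \texorpdfstring{$\xi$}{xi} in the strip}

Throughout, $z=x+it$ and
\[
f(z)=\xi(\tfrac12+z)=\sum_{k\ge0}a_kz^{2k},\qquad P_n(z)=\sum_{k<n}a_kz^{2k},\qquad R_n=f-P_n .
\]
The upper half of the critical strip becomes $\Sigma=\{|x|\le\frac12,\ t\ge0\}$. Let $\cN_n$ be the number of zeros of $P_n$ in $\Sigma$. Zeros are always counted with multiplicity. Define $\lambda=\lambda_n>0$ by $\lambda f'(\lambda)/f(\lambda)=2n$. We shall see that $|R_n|=|f|$ at exactly one point $\frac12+iY$ of the right edge of $\Sigma$, where $Y=Y_n\sim\lambda/e$. Define $\cE_n$ by
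\begin{equation}\label{Edef}
\cN_n=M(Y)+\frac{\lambda}{4\pi Y}\log\frac Y{2\pi}+\cE_n .
\end{equation}
The counting theorem of \cite[Theorem 4.1, Corollary 4.2]{JM} says that $\cE_n=O(\log\log n)$; see Remark~\ref{rem:JM} for the translation.

In Section~\ref{sec:count} we determine $\cN_n$ up to rounding. With $\log_3=\log\log\log$, we deduce that
\begin{equation}\label{sharp}
\limsup_{n\to\infty}\frac{\cE_n}{\log_3n}=\frac1\pi,\qquad \liminf_{n\to\infty}\frac{\cE_n}{\log_3n}=-\frac1\pi .
\end{equation}
That the oscillations are at least this large follows from classical results. That they are no larger uses the theorem, announced in the preprint \cite{OAI}, that $\zeta(s)\ne0$ for $\Re s>7/8$. Any fixed zero-free half-plane $\Re s>\Theta$ with $\Theta<1$ would serve, and nothing else in the paper depends on \cite{OAI}.

Section~\ref{sec:true} separates the two kinds of zeros and gives a uniform rate of convergence for the Hurwitz zeros. Section~\ref{sec:spur} confirms the suggestion of \cite{JM}. The number of spurious zeros in $\Sigma$ lies between two constant multiples of $\log n$ for all large $n$, and it is asymptotically normally distributed with
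\[
\text{center }\ \frac{\cosh1}{2\pi}\log\frac n{\log n}\qquad\text{and variance }\ \frac{1+e^{-2}}{2\pi^2}\log\log n .
\]
These statements are unconditional. An asymptotic formula with no exceptional $n$ is obtained only under the Lindel\"of hypothesis. Section~\ref{sec:line} treats the zeros on the critical line.

\section{Preliminaries}

We write the zeros of $f$ as $\rho=\beta+i\gamma$, so that $|\beta|<\frac12$ and $|\gamma|>14$. The function $f$ is the bilateral Laplace transform of a positive even function \cite[\S10.1]{Ti}. Hence $a_k>0$ and $|f(x+it)|\le f(x)$.

Write $f(z)=G(z)\zeta(\frac12+z)$. For $|\arg z|\le\frac{2\pi}3$ and $|z|\ge10$, Stirling's formula gives
\begin{equation}\label{stirling}
\log G(z)=\frac z2\log\frac z{2\pi e}+\frac74\log z+c_0+O\Big(\frac1{|z|}\Big),\qquad
\frac{G'}G(z)=\frac12\log\frac z{2\pi}+O\Big(\frac1{|z|}\Big),
\end{equation}
with $c_0$ real. In particular $|G(z)|\asymp t^{7/4+x/2}e^{-\pi t/4}$ for $z\in\Sigma$, $t\ge10$.

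We use the following classical estimates for $t\ge10$. The first is the convexity bound for $\zeta$, the second follows from the Vinogradov--Korobov bounds \cite[\S6.19]{Ti}, and the third is \cite[Theorem 9.6(B)]{Ti}:
\begin{gather}
f(z)\ll t^2e^{-\pi t/4}\log t\qquad(z\in\Sigma),\label{convex}\\
\frac{\zeta'}\zeta(\sigma+it)\ll(\log t)^{3/4},\qquad\log\zeta(\sigma+it)\ll\log\log t\qquad(\sigma\ge1),\label{VK}\\
\log|\zeta(\tfrac12+z)|=\sum_{|\gamma-t|\le1}\log|z-\rho|+O(\log t)\qquad(z\in\Sigma).\label{partial}
\end{gather}
We also need Trudgian's bound \cite{Tr},
\begin{equation}\label{trud}
|S(T)|\le0.112\log T+O(\log\log T).
\end{equation}

Three unconditional theorems of Selberg will be used. The first is the density estimate \cite[Theorem 9.19(C)]{Ti}
\begin{equation}\label{density}
\#\{\rho:0<\gamma\le X,\ |\beta|>x\}\ll X^{1-x/4}\log X\qquad(0\le x\le\tfrac12).
\end{equation}
The second is that, uniformly for $\frac12\le\sigma\le1$ and $X^{1/4}\le y\le X$,
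\begin{equation}\label{selberg}
\int_1^X\Big|\log\zeta(\sigma+it)-\sum_{p\le y}p^{-\sigma-it}\Big|^2dt\ll X .
\end{equation}
The third is the central limit theorem. For $t$ uniform in $[X,2X]$, the real and imaginary parts of $\log\zeta(\frac12+it)/\sqrt{\log\log X}$ converge in law to independent centered Gaussians of variance $\frac12$. For the last two see \cite{Se,Ts}; both are stated in \cite[\S1.1, \S3.1]{Bo}.

\begin{lemma}\label{lem:incr}
Let $t$ be uniform in $[X,2X]$. Uniformly for $0\le x\le10$ and $|h|\le10$ we have $\E|\log\zeta(1+i(t+h))|^2\ll1$ and
\[
\E\big|\log\zeta(\tfrac12+x+i(t+h))-\log\zeta(\tfrac12+it)\big|^2\ll\log^2(2+|x+ih|\log X).
\]
\end{lemma}

\begin{proof}
Apply \eqref{selberg} on $[1,3X]$ with $y=X^{1/2}$, and use the mean value theorem for Dirichlet polynomials. This gives the first bound, and also $\E|\log\zeta(\frac12+it)|^2\ll\log\log X$. With \eqref{VK}, the latter settles the case $x>\frac12$. For $x\le\frac12$ the same argument bounds the expectation by a constant times
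\[
1+\sum_{p\le y}\frac{|p^{-x-ih}-1|^2}p\ll1+\sum_{p\le y}\frac{\min(1,|x+ih|\log p)}p\ll\log(2+|x+ih|\log X).\qedhere
\]
\end{proof}

The next lemma is not new in substance. Part (ii) is Littlewood's argument \cite{Li}. Large values of $\arg\zeta(1+it)$ are studied in depth in \cite{La08}, and our short proof of (i) uses a resonator in the manner of \cite{So}.

\begin{lemma}\label{lem:extreme}
\begin{enumerate}[(i)]
\item For either sign and every large $X$, there is $t\in[X/2,3X]$ with $\pm\arg\zeta(1+it)\ge\log_3X-O(1)$.
\item If $\zeta(s)\neq0$ for $\Re s>\Theta$, where $\Theta<1$, then $|\log\zeta(1+it)|\le\log_3t+O(1)$ for large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\omega=\pm i$, $y=(\log X)^{1/3}$, $J=\lceil y\rceil$, and
\[
r(t)=\prod_{p\le y}\sum_{j=0}^{J-1}(\bar\omega p^{-it})^j,\qquad D(t)=\sum_{p\le y}\frac1{p^{1+it}}\Big(1-\frac{\log p}{\log y}\Big).
\]
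The Dirichlet polynomial $r$ has length $\exp(O(y^2))=X^{o(1)}$. Integrating term by term, we find for $p\le y$ that
\[
\int_X^{2X}|r|^2dt=J^{\pi(y)}X+O(X^{1/2}),\qquad\int_X^{2X}|r|^2p^{-it}dt=\omega\Big(1-\frac1J\Big)J^{\pi(y)}X+O(X^{1/2}).
\]
So some $t_1\in[X,2X]$ has $\Re(\bar\omega D(t_1))\ge\log\log y-O(1)=\log_3X-O(1)$.

Let $\sigma=1+1/\log X$. Average $\log\zeta(\sigma+i(t_1+u))$ over $u\in\mathbb R$ against the Fej\'er probability density with Fourier transform $(1-|v|/\log y)_+$. By the Dirichlet series of $\log\zeta$, the result is $D(t_1)+O(1)$. The range $|u|>X/2$ has mass $O(1/X)$, and the integrand is at most $\log\zeta(\sigma)\ll\log\log X$ in modulus. Thus $\Re(\bar\omega\log\zeta(\sigma+it))\ge\log_3X-O(1)$ for some $t$ with $|t-t_1|\le X/2$. By \eqref{VK} we may replace $\sigma$ by $1$.

(ii) Put $\delta=(1-\Theta)/2$ and $y=(\log t)^{1/\delta}$. In the identity
\[
\sum_{m\ge2}\frac{\Lambda(m)e^{-m/y}}{m^{1+it}\log m}=\frac1{2\pi i}\int_{\Re w=1}\log\zeta(1+it+w)\Gamma(w)y^w\,dw,
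\]
move the segment $|\Im w|\le t/2$ to $\Re w=-\delta$. In the region crossed, $\log\zeta\ll\log t$ by the Borel--Carath\'eodory inequality. So the right side is $\log\zeta(1+it)+O(1)$. The left side has modulus at most $\log\log y+O(1)=\log_3t+O(1)$.
\end{proof}

\section{Uniform approximation of \texorpdfstring{$P_n$}{the Taylor polynomials} near the strip}

From now on $n$ is large. Since the $a_k$ are positive, $\lambda$ exists and is unique. By \eqref{stirling},
\begin{equation}\label{lambda}
2n=\frac\lambda2\log\frac\lambda{2\pi}+O(1),\qquad\lambda\sim\frac{4n}{\log n},\qquad\log f(\lambda)=2n+O(\lambda).
\end{equation}
The following is a weak form of \cite[Theorem 3.1]{JM}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:tail}
We have $a_n\sim f(\lambda)\lambda^{-2n}/\sqrt{\pi n}$ and $R_n(z)=a_nz^{2n}q_n(z)$, where
\[
q_n(z)=\frac{1+O(n^{-1/2})}{1-z^2/\lambda^2}\quad\text{uniformly for }|x|\le\lambda/2 .
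\]
Moreover $q_n(it)>0$, and $q_n'/q_n\ll1/\lambda$ for $|x|\le\lambda/4$.
\end{lemma}

\begin{proof}
Apply Cauchy's formula on the lines $\Re v=\pm\lambda$, between which $f$ is bounded, and use that $f$ is even. With $v=\lambda(1+i\eta)$ and $g(\eta)=(1+i\eta)^{-2n-1}f(v)/f(\lambda)$, this gives
\[
a_n=\frac{f(\lambda)}{\pi\lambda^{2n}}\int_{\mathbb R}g\,d\eta,\qquad
R_n(z)=\frac{z^{2n}f(\lambda)}{\pi\lambda^{2n}}\int_{\mathbb R}\frac{v^2}{v^2-z^2}\,g\,d\eta .
\]
We have $|g|\le(1+\eta^2)^{-n}$. For small $\eta$, the choice of $\lambda$ and \eqref{stirling} give $\log(f(v)/f(\lambda))=2ni\eta+O(\lambda\eta^2)$. As $\lambda=o(n)$, it follows that $g(y/\sqrt n)\to e^{-y^2}$ for each fixed $y$. By dominated convergence, $\int g\,d\eta\sim\sqrt{\pi/n}$.

For $|x|\le\lambda/2$ we have $|v^2-z^2|\ge\lambda^2/4$. Hence $|z^2/(v^2-z^2)|\le1+4|v|^2/\lambda^2$, and
\[
\frac{v^2}{v^2-z^2}\Big(1-\frac{z^2}{\lambda^2}\Big)-1=\frac{z^2}{v^2-z^2}\cdot\frac{\lambda^2-v^2}{\lambda^2}\ll|\eta|(1+|\eta|)^3 .
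\]
The integral of this against $|g|$ is $O(1/n)$, which proves the formula for $q_n$. The last two claims follow because $q_n(it)$ is real, and by Cauchy's estimate.
\end{proof}

The zeros of $P_n$ in $\Sigma$ are the solutions of $Q=1$, where
\[
Q=\frac{R_n}f=\frac F{\zeta(\frac12+z)},\qquad F=\frac{R_n}G .
\]
Note that $Q(-\bar z)=\overline{Q(z)}$.

\begin{lemma}\label{lem:Q}
There is a unique $\tau=\tau_n\in[\lambda/4,\lambda/2]$ with $|F(i\tau)|=1$. Put $L=\log(\tau/2\pi)$ and $\kappa=2n/\tau+\pi/4$. Then:
\begin{enumerate}[(a)]
\item $\tau=\frac\lambda e(1+O(1/L))$, \ $L=\log\frac n{\log n}+O(1)$, \ and $\kappa=\frac e2L+O(1)$.
\item Uniformly for $|z-i\tau|\le10$,
\[
\log|Q(z)|=\kappa(t-\tau)-\tfrac L2|x|-\log|\zeta(\tfrac12+|x|+it)|+o(1).
\]
\item For $z\in\Sigma$ we have $|Q|<1$ if $t\le11$, and $|F(z)|\ll t^{1/4}(|z|/\tau)^{2n}$ if $10\le t\le\tau$.
\item For $z\in\Sigma$ we have $|Q|>1$ if $t\ge\tau^+:=\tau+\frac1{2e}+\frac{\log L}L$.
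\item There is $Y=Y_n$ such that $|Q(\frac12+it)|<1$ for $0\le t<Y$ and $|Q(\frac12+it)|>1$ for $t>Y$. The crossing is transversal, and
\[
\kappa(Y-\tau)=\tfrac L4+\log|\zeta(1+iY)|+o(1),\qquad\text{so that}\quad Y=\tau+\tfrac1{2e}+O\big(\tfrac{\log L}L\big).
\]
\item $\tau_{n+1}-\tau_n\sim Y_{n+1}-Y_n\sim4/(eL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|x|\le10$ and $\lambda/4\le t\le\lambda/2$, Lemma~\ref{lem:tail} and \eqref{stirling} give
\begin{equation}\label{dF}
\frac{F'}F(z)=\frac{2n}z-\frac12\log\frac z{2\pi}+O(1/\lambda).
\end{equation}
So $|F(it)|$ is increasing in this range. By \eqref{lambda}, $\log|F(it)|=2n\log(et/\lambda)+O(\lambda)$ there. This gives the existence and uniqueness of $\tau$, and (a). For $|z-i\tau|\le10$, \eqref{dF} becomes $F'/F=-i\kappa-L/2+O(L/\tau)$. Integration gives (b) for $x\ge0$, and symmetry gives it for $x<0$.

Since $a_n\tau^{2n}\asymp|G(i\tau)|$, Lemma~\ref{lem:tail} shows that
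\[
|R_n(z)|\asymp\frac{(|z|/\tau)^{2n}}{1+t^2/\tau^2}\,\tau^{7/4}e^{-\pi\tau/4}\qquad(z\in\Sigma).
\]
Now (c) follows, because $f$ has no zeros with $|t|\le11$ and $t^{7/4}e^{-\pi t/4}$ decreases for $t\ge10$. For $t\ge\tau$, \eqref{convex} gives $|Q|\gg(t/\tau)^{2n-5}\tau^{-1/4}L^{-1}$. At $t=\tau^+$ this is $\gg L^{e/2-1}$, which proves (d).

On the edge $x=\frac12$, (c) and \eqref{VK} give $|Q|<1$ for $t\le\tau-1$. For $|t-\tau|\le1$ we have $\partial_t\log|Q|=\kappa+O(L^{3/4})>0$. Together with (b) and (d) this proves (e).

Finally, for $|z-i\tau|\le10$,
\[
R_{n+1}/R_n=1-1/q_n=z^2/\lambda^2+O(n^{-1/2}),
\]
and this has modulus $e^{-2}+o(1)$. So passing from $n$ to $n+1$ lowers $\log|F(it)|$ and $\log|Q(\frac12+it)|$ by $2+o(1)$. Both have slope $(1+o(1))\kappa$ in $t$, and (f) follows.
\end{proof}

\section{Counting the zeros in the critical strip}\label{sec:count}

\begin{thm}\label{thm:exact}
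Let
\[
\cM_n=M(Y)+1+\frac n{\pi Y}+\frac1\pi\arg\zeta(1+iY).
\]
Then, for all large $n$,
\[
\cN_n\equiv n-1\pmod2\qquad\text{and}\qquad|\cN_n-\cM_n|\le1+O(1/Y).
\]
\end{thm}

Thus $\cN_n$ is the integer of the same parity as $n-1$ nearest to $\cM_n$, except possibly when $\cM_n$ is within $O(1/Y)$ of a tie.

\begin{thm}\label{thm:error}
The error term in \eqref{Edef} satisfies $\cE_n=\frac1\pi\arg\zeta(1+iY_n)+O(1)$. Moreover:
\begin{enumerate}[(i)]
\item $\sum_{n\le m}\cE_n^2\ll m$, the sum being over large $n$.
\item For either sign, $\pm\cE_n\ge\frac1\pi\log_3n-O(1)$ for infinitely many $n$.
\item If $\zeta$ has no zeros in some half-plane $\Re s>\Theta$ with $\Theta<1$, then $|\cE_n|\le\frac1\pi\log_3n+O(1)$.
\end{enumerate}
\end{thm}

The hypothesis of (iii) holds with $\Theta=7/8$ by \cite[Theorem 1.1]{OAI}, and \eqref{sharp} follows.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
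The polynomial $P_n$ is even and positive on the real axis. Its zeros outside the strip therefore come in groups of four, so $2n-2\equiv2\cN_n\pmod4$.

Let $z_*=\frac12+iY$ and $z_1=i(\tau+1)$, and suppose first that $Q(z_*)\neq1$. By Lemma~\ref{lem:Q}(d), the argument principle and symmetry, $\pi\cN_n$ is the change of $\arg P_n$ along the polygon
\[
0\to\tfrac12\to z_*\to\tfrac12+z_1\to z_1 .
\]
Put $\alpha=\Arg(1-Q(z_*))$. Since $|Q(z_*)|=1$, we have $|\alpha|<\pi/2$ and $\Arg(1-1/Q(z_*))=-\alpha$.

Before $z_*$ we have $|Q|<1$, and we write $P_n=f\,(1-Q)$. The second factor stays in the right half-plane, so its argument changes by $\alpha$. By \eqref{stirling}, the argument of $f$ changes by
\[
\Im\log G(z_*)+\arg\zeta(1+iY)=\pi M(Y)+\pi+\arg\zeta(1+iY)+O(1/Y).
\]

After $z_*$ we have $|Q|>1$, and we write $P_n=-R_n\,(1-1/Q)$. The last factor stays in the right half-plane and is real at $z_1$, so its argument also changes by $\alpha$. By Lemma~\ref{lem:tail}, the argument of $R_n$ changes by
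\[
2n\arctan\frac1{2Y}+O(1/\lambda)=\frac nY+O(1/Y).
\]
Altogether $\cN_n=\cM_n+2\alpha/\pi+O(1/Y)$, as required.

If $Q(z_*)=1$, move the edge to $x=\frac12+\eps$. For small $\eps>0$ this adds no zeros. The new edge carries no zero of $P_n$ below height $\tau+1$, and by transversality $|Q|$ still crosses $1$ just once on that segment. Apply the same argument and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
By \eqref{lambda} and $Y\asymp\lambda$, we have $\frac n{\pi Y}=\frac\lambda{4\pi Y}\log\frac Y{2\pi}+O(1)$. So the first claim follows from Theorem~\ref{thm:exact}. By \eqref{VK} and Lemma~\ref{lem:Q}(f),
\[
\log\zeta(1+it)=\log\zeta(1+iY_n)+o(1)\qquad(Y_n\le t\le Y_{n+1}).
\]
Since $\log_3Y_n=\log_3n+o(1)$, parts (ii) and (iii) now follow from Lemma~\ref{lem:extreme}. Also
\[
\cE_n^2\ll1+\log n\int_{Y_n}^{Y_{n+1}}|\log\zeta(1+it)|^2dt .
\]
Summing and using Lemma~\ref{lem:incr} gives $\sum_{n\le m}\cE_n^2\ll m+Y_m\log m\ll m$.
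\end{proof}

We record the count in terms of $\tau$. By Lemma~\ref{lem:Q}(a),(e),
\[
M(Y)-M(\tau)=\frac L{4\pi e}+O(1+|\log\zeta(1+iY)|),\qquad\frac n{\pi Y}=\frac{eL}{4\pi}+O(1).
\]
Therefore
\begin{equation}\label{Ntau}
\cN_n=M(\tau)+\frac{\cosh1}{2\pi}L+O(1+|\log\zeta(1+iY)|).
\end{equation}
The error here is $O(\log L)$ by \eqref{VK}. In particular $\cN_n\sim2n/(\pi e)$.

\begin{rem}\label{rem:JM}
The height $\lambda\mathcal Y$ of \cite{JM} is defined like $Y$, with $R_n$ replaced by its leading approximation $(1+o(1))R_n$. So $\lambda\mathcal Y=Y+o(1/L)$, and the main term of \eqref{Edef} changes by $o(1)$ if their height is used. The number of zeros with $x>\frac12$, which is what \cite[Theorem 4.1]{JM} counts, equals $n-1-\cN_n$.
\end{rem}

\section{Uniform convergence of the true zeros}\label{sec:true}

We first make precise a picture described in \cite[\S4]{JM}. All zeros of $f$ and of $P_n$ in $\Sigma$ belong to the closed semianalytic set
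\[
K=\{z\in\Sigma:|f(z)|\le|R_n(z)|\}.
\]
By Lemma~\ref{lem:Q}, $K$ contains the part $t\ge\tau^+$ of $\Sigma$, avoids the part $t\le11$, and meets the edges in the half-lines $t\ge Y$. So $K$ has one unbounded component $\Omega$ and finitely many others, which are compact subsets of the interior of $\Sigma$. We call these others \emph{islands}. Each island is surrounded by curves on which $|R_n|<|f|$. By Rouch\'e's theorem it contains equally many zeros of $f$ and of $P_n$.

A zero of $P_n$ in $\Sigma$ is called a \emph{Hurwitz zero} if it lies in an island, and \emph{spurious} if it lies in $\Omega$. Let $\cH_n$ and $\cS_n$ be their numbers. Then
\begin{equation}\label{HS}
\cN_n=\cH_n+\cS_n,\qquad\cH_n=\#\{\rho\in\Sigma\setminus\Omega\}.
\end{equation}

\begin{thm}\label{thm:true}
There are absolute constants $c,C>0$ such that the following holds for large $n$. Every zero $z_0=x_0+it_0\in\Sigma$ of $f$ or of $P_n$ with $t_0\le\tau-C$ lies in an island, and this island is contained in the disk
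\[
|z-z_0|\le\delta_n(t_0):=\Big(\frac{t_0+1}\tau\Big)^{cn/\log t_0}.
\]
\end{thm}

The convergence is thus super-exponential in $n$ for all zeros of height $n^{o(1)}$, and exponential up to height $n^{1-\eps}$. For a fixed zero, \cite[Theorem 5.1]{JM} gives a more precise exponent. For growing zeros, the discussion there needs assumptions on the multiplicities and on the first nonvanishing derivative of $f$. No such assumptions are made here.

\begin{proof}
Suppose that the component of $K$ containing $z_0$ has a point at distance $d\in(0,\frac12]$ from $z_0$. Then for each $r\in[0,d]$ it has a point $z_r$ with $|z_r-z_0|=r$. There are $O(\log t_0)$ zeros with $|\gamma-t_0|\le2$, so \eqref{partial} gives
\[
\log|\zeta(\tfrac12+z_r)|\ge\sum_{|\gamma-t_0|\le2}\log\big|r-|\rho-z_0|\big|-O(\log t_0).
\]
The mean over $r\in[0,d]$ of each summand is at least $\log(d/2e)$. So for some $r$ the left side is at least $-A\log t_0\log(1/d)$, with $A$ absolute.

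On the other hand $|\zeta(\frac12+z)|\le|F(z)|$ on $K$, and $|z_r|\le t_0+1$. By Lemma~\ref{lem:Q}(c), the left side is at most $2n\log\frac{t_0+1}\tau+O(\log t_0)$. Comparing the two bounds gives $d\le\delta_n(t_0)$ for a suitable $c$.

Since $n\asymp\tau\log\tau$, we have $\delta_n(t_0)<\frac12$ for $t_0\le\tau-C$ when $C$ is large. The component therefore never reaches distance $\frac12$ from $z_0$. So it is an island, and it lies in the stated disk.
\end{proof}

\section{Counting the spurious zeros}\label{sec:spur}

\begin{thm}\label{thm:spur}
\begin{enumerate}[(i)]
\item For all large $n$ we have $\frac1{10}\log n\le\cS_n\ll\log n$.
\item For every real $a$, the set of $n$ for which
\[
\cS_n\le\frac{\cosh1}{2\pi}\log\frac n{\log n}+a\sqrt{\frac{1+e^{-2}}{2\pi^2}\log\log n}
\]
has natural density $\frac1{\sqrt{2\pi}}\int_{-\infty}^ae^{-u^2/2}du$.
\item If the Lindel\"of hypothesis holds, then $\cS_n\sim\frac{\cosh1}{2\pi}\log n$ as $n\to\infty$.
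\end{enumerate}
\end{thm}

Lemma~\ref{lem:Q}(b) explains the result. If $\log|\zeta|$ is close to a constant $b$ near height $\tau$, then $\Omega$ is close to the wedge $t\ge\tau+b/\kappa+|x|/e$. The Hurwitz zeros then stop at its vertex. Their number fluctuates with $\arg\zeta$, through \eqref{RvM}, and with $\log|\zeta|$, through the position of the vertex. Selberg's theory has been used before to count zeros of a sum by deciding which term dominates; see \cite{BH}.

\subsection{Locating the vertex}

The function $U=-\log|Q|$ is subharmonic in $|z-i\tau|<10$, and $U\le0$ on $K$. Put
\[
U_0(w)=\tfrac12|\Re w|-\tfrac e2\Im w .
\]
We use the Beurling--Nevanlinna theorem \cite[\S4.5]{Ra}: if $v\le0$ is subharmonic in the unit disk and $\inf_{|w|=s}v\le-1$ for every $0\le s<1$, then $v(w)\le-\frac2\pi\arcsin\frac{1-|w|}{1+|w|}$. In particular $v\le-\frac15$ for $|w|\le\frac12$.

\begin{lemma}\label{lem:vertex}
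Let $|\tau^*-\tau|\le\frac12$ and $0<r_0\le\frac12$. Suppose that
\begin{equation}\label{close}
\iint_{|w|\le2r}|U(i\tau^*+w)-LU_0(w)|\,dA\le10^{-6}Lr^3\qquad\text{for all }r\in[r_0,2].
\end{equation}
Then
\[
N(\tau^*-r_0)\le\cH_n\le N(\tau^*+r_0)+B,\qquad B=\#\{\rho:r_0<\gamma-\tau^*<|\beta|\}.
\]
\end{lemma}

\begin{proof}
Let $\eta=10^{-2}$. For $r\in[r_0,2]$ put $u_r(w)=U(i\tau^*+rw)/(rL)$. Then \eqref{close} says that $u_r-U_0$ has $L^1$ norm at most $\eta^3$ on $|w|\le2$. The function $U_0$ is $\frac32$-Lipschitz, so the sub-mean inequality on disks of radius $\eta$ gives
\begin{equation}\label{upper}
u_r(w)\le U_0(w)+2\eta\qquad(|w|\le\tfrac32).
\end{equation}

\emph{Upper bound.} If $|w|=1$ and $\Im w\ge|\Re w|$, then $U_0(w)\le-\frac{e-1}{2\sqrt2}$, so $u_r(w)<0$. Hence a point $z\in\Sigma$ with $t-\tau^*\ge\max(r_0,|x|)$ lies in $K$ if $|z-i\tau^*|\le2$. If $|z-i\tau^*|>2$, it lies in $K$ by Lemma~\ref{lem:Q}(d). These points form an unbounded connected set, so they lie in $\Omega$. The upper bound follows from \eqref{HS}.

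\emph{Lower bound.} It suffices to show that $\Omega$ has no point $z$ on the line $t=\tau^*-r_0$. If it has one, write $z=i\tau^*+rw_0$ with $|w_0|=1$. Then $r_0\le r\le1$. Also $U_0(w_0)\ge\frac12$, because $\Im w_0<0$.

By \eqref{upper}, $u_r\le m:=U_0(w_0)+4\eta$ on the disk $|w-w_0|\le\eta$. As $\Omega$ is connected and unbounded, every circle $|w-w_0|=s<\eta$ has a point where $u_r\le0$. The Beurling--Nevanlinna theorem, applied to $u_r/m-1$, gives $u_r\le\frac45m$ on $|w-w_0|\le\eta/2$. On this smaller disk
\[
U_0-u_r\ge\tfrac15U_0(w_0)-4\eta>\tfrac1{20}.
\]
So the $L^1$ norm of $u_r-U_0$ exceeds $\pi\eta^2/80>\eta^3$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spur}}

\begin{proof}[Proof of (i)]
Theorem~\ref{thm:true} gives $\cH_n\ge N(\tau-C)=M(\tau)+O(L)$. So $\cS_n\ll L$ by \eqref{Ntau}. In the other direction, Lemma~\ref{lem:Q}(d) and \eqref{trud} give
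\[
\cH_n\le N(\tau^+)\le M(\tau)+\frac L{4\pi e}+0.112L+O(\log L).
\]
By \eqref{Ntau}, $\cS_n\ge(\frac e{4\pi}-0.112)L-O(\log L)$. Finally $\frac e{4\pi}-0.112>0.104$ and $L\sim\log n$.
\end{proof}

\begin{proof}[Proof of (ii)]
In this proof $t$ is a random variable, uniform in $[X,2X]$, and $n$ is defined by $\tau_n\le t<\tau_{n+1}$. By Lemma~\ref{lem:Q}(f), the law of $n$ is within total variation $o(1)$ of the uniform law on $\{n:X\le\tau_n\le2X\}$. It suffices to prove the limit law for this random $n$. Indeed, $k$ consecutive dyadic ranges of $\tau_n$ cover all but a fraction $2^{-k}+o(1)$ of the integers $n\le m$.

Put
\[
\ell=\log X,\qquad V=\sqrt{\log\ell},\qquad r_0=V^{0.9}/\ell,\qquad h_0=V^{1.1}/\ell,
\]
and let
\[
b=\log|\zeta(\tfrac12+it)|,\qquad\tau^*=\tau+b/\kappa .
\]
Note that $L=\ell+O(1)$. We call an event \emph{likely} if its probability tends to $1$. By Selberg's central limit theorem it is likely that $|b|\le V^{1.1}$, and then $|\tau^*-t|\le h_0$.

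\emph{Step 1: \eqref{close} is likely.} Write $i\tau^*+w=x+iv$. By Lemma~\ref{lem:Q}(a),(b), for $|w|\le4$,
\begin{equation}\label{Udiff}
U(i\tau^*+w)-LU_0(w)=\log|\zeta(\tfrac12+|x|+iv)|-b+O(|w|)+o(1).
\end{equation}
The last two terms contribute $o(Lr^3)$ to \eqref{close}, because $r_0L\to\infty$. Let $I(R)$ be the integral of $\big|\log|\zeta(\frac12+|x|+iv)|-b\big|$ over the disk $|x+iv-it|\le R$. Lemma~\ref{lem:incr} gives
\[
\E I(R)\ll R^2\log(2+R\ell)\qquad(R\le10).
\]
For $r=2^jr_0\le4$ with $j\ge0$, we have $2r+h_0\le3V^{0.2}r$. By Markov's inequality, the probability that $I(2r+h_0)>10^{-8}\ell r^3$ for some such $r$ is
\[
\ll\sum_{j\ge0}\frac{V^{0.4}\log(2^jV)}{2^jV^{0.9}}=o(1).
\]
The disk of radius $2r$ about $i\tau^*$ lies in the disk of radius $2r+h_0$ about $it$. Each $r\in[r_0,2]$ is within a factor $2$ of a larger or equal dyadic radius. So \eqref{close} is likely.

\emph{Step 2: $B=0$ is likely.} A zero counted by $B$ has $|\beta|>r_0$ and $|\gamma-t|\le|\beta|+h_0\le2V^{0.2}|\beta|$. By \eqref{density} and partial summation, the probability that such a zero exists is
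\[
\ll\frac{V^{0.2}}X\sum_{0<\gamma\le3X,\ |\beta|>r_0}|\beta|\ll V^{0.2}(1+r_0\ell)X^{-r_0/4}=o(1).
\]

\emph{Step 3: the value of $N(\tau^*\pm r_0)$.} Consider the grid points $t+jr_0$ with $|j|\le V^{0.2}+2$. By Lemma~\ref{lem:incr} and Chebyshev's inequality, the probability that $|S(t+jr_0)-S(t)|>V^{0.9}$ for some such $j$ is $\ll V^{0.2-1.8}\log^2V=o(1)$. Each of $\tau^*\pm r_0$ lies between consecutive grid points. The function $N$ is monotone, and $M$ changes by $O(V^{0.9})$ over a distance $O(r_0)$. So it is likely that
\[
N(\tau^*\pm r_0)=M(\tau^*)+S(t)+O(V^{0.9})=M(\tau)+\frac b{\pi e}+S(t)+O(V^{0.9}).
\]
By Steps 1 and 2 and Lemma~\ref{lem:vertex}, it is likely that $\cH_n$ has the same expression.

\emph{Step 4: conclusion.} By Lemma~\ref{lem:Q}(e) and \eqref{VK},
\[
\log\zeta(1+iY)=\log\zeta\big(1+i(t+\tfrac1{2e})\big)+o(1).
\]
This has bounded mean square by Lemma~\ref{lem:incr}. Subtracting $\cH_n$ from \eqref{Ntau}, we find it likely that
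\[
\cS_n=\frac{\cosh1}{2\pi}\log\frac n{\log n}-\frac1\pi\arg\zeta(\tfrac12+it)-\frac1{\pi e}\log|\zeta(\tfrac12+it)|+O(V^{0.9}).
\]
Since $V^2\sim\log\log n$, Selberg's central limit theorem completes the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $\tau^*=\tau$ and $b=0$ in \eqref{Udiff}, which then holds on $|w|<10$. The subharmonic functions $u_n(w)=U(i\tau+w)/L$ converge uniformly to $U_0$ on the part $|\Re w|\ge\frac12$ of this disk, by \eqref{VK}. The Lindel\"of hypothesis gives $u_n\le U_0+o(1)$ uniformly on the whole disk.

By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u\le U_0$. On each half-disk $\pm\Re w>0$, the function $u-U_0$ is subharmonic and nonpositive, and it vanishes on an open set. So it vanishes identically. Hence $u_n\to U_0$ in $L^1_{\rm loc}$, and \eqref{close} holds for each fixed $r_0$ once $n$ is large.

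The Lindel\"of hypothesis also implies $B=o(L)$ for fixed $r_0$, and $S(T)=o(\log T)$ \cite[Theorems 13.5 and 13.6(A)]{Ti}. Lemma~\ref{lem:vertex} therefore gives $\cH_n=M(\tau)+O(r_0L)+o(L)$. As $r_0$ is arbitrary, the claim follows from \eqref{Ntau}.
\end{proof}

\section{Extensions to the critical line}\label{sec:line}

Let $\cN_n^0$ be the number of simple zeros of $P_n$ on the positive imaginary axis, which is the upper half of the critical line. Let $\gamma_n^*$ be the height of the highest zero of $P_n$ on that axis. Put
\[
C_0=\tfrac32-\tfrac1{\sqrt2}\cot\tfrac1{\sqrt2}=0.672500\ldots,\qquad\mu=\limsup_{t\to\infty}\frac{\log|\zeta(\frac12+it)|}{\log t}\in[0,\tfrac14].
\]

\begin{thm}\label{thm:line}
\begin{enumerate}[(i)]
\item $\liminf_{n\to\infty}\cN_n^0/\cN_n\ge C_0$.
\item $\limsup_{n\to\infty}(\gamma_n^*-\tau_n)=2\mu/e$. In particular, the Lindel\"of hypothesis is equivalent to $\gamma_n^*\le\tau_n+o(1)$.
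\end{enumerate}
\end{thm}

The analogue of (i) for $\zeta$ was proved in \cite{AF}. It does not imply (i) directly, since two very close zeros may leave the line under a very small perturbation. We transfer instead Lamzouri's proof of it, using the following statements from the preprint \cite[Proposition 2.1, Lemma 3.2]{La26}. For each $\eps>0$ there is a real even $\eta\in C_c^\infty((-\frac12,\frac12))$ with $\int\eta^2=1$ such that $k_T(z)=\int\eta(u)^2T^{uz}du$ has these two properties.
\begin{enumerate}[(A)]
\item A finite multiset $Z\subset\mathbb C$ invariant under $z\mapsto-\bar z$ has at least $2|Z|-\sum_{z,z'\in Z}k_T(z-z')^2$ simple elements on the imaginary axis.
\item For large $T$, \ $\sum_{0<\gamma,\gamma'\le T}k_T(\rho-\rho')^2\le(2-C_0+\eps)N(T)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
(i) Choose $T\in[\tau-L^2-1,\tau-L^2]$ at distance $\gg1/L$ from every ordinate $\gamma$. Let $Z$ be the multiset of zeros of $P_n$ in $\Sigma$ with height at most $T$. For $11<t_0\le T$ we have $\delta_n(t_0)\le e^{-c'L^2}\le n^{-10}$, with $c'>0$ absolute. By Theorem~\ref{thm:true} and the choice of $T$, there is a bijection from $Z$ to $\{\rho:0<\gamma\le T\}$ moving each point by at most $n^{-10}$.

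For $|\Re z|\le1$ we have $(k_T^2)'(z)\ll T\log T$. There are at most $n^2$ pairs, so the double sums in (A) and (B) differ by $o(1)$. Hence $\cN_n^0\ge(C_0-\eps)N(T)-o(1)$. Finally $N(T)\sim\cN_n$ by \eqref{Ntau}.

(ii) If $\gamma_n^*>\tau$, then $\gamma_n^*<\tau+1$ by Lemma~\ref{lem:Q}(d). Since $Q(i\gamma_n^*)=1$, Lemma~\ref{lem:Q}(b) gives $\kappa(\gamma_n^*-\tau)\le(\mu+o(1))L$. So the upper limit is at most $2\mu/e$.

Conversely, fix a small $\eps>0$ and take arbitrarily large $t$ with $|\zeta(\frac12+it)|\ge t^{\mu-\eps}$. By Lemma~\ref{lem:Q}(f) we can choose $n$ such that
\[
(-1)^nf(it)>0,\qquad t-\tau_n=\tfrac2e(\mu-2\eps)+O(1/\log t).
\]
Then $|Q(it)|<1$ by Lemma~\ref{lem:Q}(b), so $(-1)^nP_n(it)>0$. At $z=i(\tau_n+1)$ we have $|Q|>1$ and $(-1)^nR_n>0$, so $(-1)^nP_n<0$. Hence $\gamma_n^*>t$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\begin{rem}
Part (ii) shows that confining the zeros on the critical line below $\tau_n+o(1)$, for every $n$, is exactly as hard as the Lindel\"of hypothesis. We have not been able to remove that hypothesis from Theorem~\ref{thm:spur}(iii), and we do not know whether the asymptotic formula for $\cS_n$ by itself implies it.
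\end{rem}

\end{document}
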